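\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Sharp Constants in the Complex Matrix Cube Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A {\it pencil} of size $n$ is a function
$$
L(z) = A_0 + \sum_{j=1}^g \Re (z_j A_j), \qquad z \in \C^g,
$$
where $A_0,\dots,A_g$ belong to $M_n$, the complex $n$-by-$n$ matrices,
$A_0$ is Hermitian, and $\Re M = (M+M^*)/2$. The pencil is {\it positive} if
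$L(z) \geq 0$ on the closed unit polydisk. The complex matrix cube problem,
which arises in robust control, asks whether a given pencil is positive. It is
NP-hard in general, and in 2003 A.~Ben-Tal, A.~Nemirovski and C.~Roos
\cite{bnr} compared it with a sufficient condition that can be tested by
semidefinite programming.

\medskip
{\bf Definition:} The pencil $L$ is {\it decomposable} if there are Hermitian
matrices $P_j, Q_j$ such that
$$
\begin{pmatrix} P_j & A_j/2 \\ A_j^*/2 & Q_j \end{pmatrix} \geq 0
\quad (1 \leq j \leq g), \qquad \sum_{j=1}^g (P_j+Q_j) \leq A_0 .
$$

By the matrix Fej\'er--Riesz theorem, this is the same as asking for Hermitian
matrices $Y_j$ with $\sum Y_j \leq A_0$ and $Y_j + \Re(wA_j) \geq 0$ for
$|w| \leq 1$. So a decomposable pencil is positive. The converse holds after a
rescaling that does not depend on $g$. For $c>0$, write $L_c(z) = L(cz)$.

\begin{theorem} {\bf [Ben-Tal, Nemirovski and Roos]}
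\label{thm:bnr}
There is an absolute constant $c_0>0$ with the following property. If $L$ is
positive and $A_1,\dots,A_g$ have rank at most $r$, then $L_c$ is decomposable
for $c = c_0/\sqrt r$. When $r=1$ one can take $c = \pi/4$.
\end{theorem}

In the language of control theory, $r$ is the size of the repeated complex
scalar blocks. Theorem~\ref{thm:bnr} extends an earlier result of Ben-Tal and
Nemirovski \cite{bn} on real symmetric coefficients. In that real setting,
J.~W.~Helton, I.~Klep, S.~McCullough and M.~Schweighofer \cite{hkms} found the
best constant, and showed that it also solves a problem in dilation theory. Say
that a set $\mathcal T \subseteq M_n$ has a {\it commuting dilation} if there are
a Hilbert space $\mathcal K$, an isometry $V: \C^n \to \mathcal K$, and pairwise
commuting normal contractions $N_T$ on $\mathcal K$, with $T = V^*N_TV$ for every
$T$ in $\mathcal T$.

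\begin{theorem} {\bf [Helton, Klep, McCullough and Schweighofer]}
Let $\mathcal S$ be the set of real symmetric $n$-by-$n$ contractions. The largest
$c$ for which $c\,\mathcal S$ has a commuting dilation by self-adjoint operators is
$$
\min \Big\{ \E \Big| \sum_{k=1}^n a_k \gamma_k^2 \Big| \ : \ a \in \mathbb R^n,\
\sum |a_k| = 1 \Big\},
$$
where the $\gamma_k$ are independent standard real Gaussian variables.
\end{theorem}

They evaluate this minimum. They also show that the set of all complex
contractions of a given size has a commuting dilation after rescaling
\cite[Corollary 1.9]{hkms}. A.~Bluhm and I.~Nechita \cite{bln} treated complex
Hermitian coefficients, and obtained the sharp constant $2^{-n}\binom{n}{n/2}$
for even $n$. To our knowledge, the best constants for matrices that are not
Hermitian have not been determined, either in the dilation problem or in
Theorem~\ref{thm:bnr} for $r \geq 2$.

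We find them here for every size, and for every even rank. Fix $n$, and let
$$
b_k(x) = \binom nk x^k(1-x)^{n-k}, \qquad
D_s(x) = \sum_{k>s} b_k(x) - \sum_{k<s} b_k(x) .
$$
For $1 \leq s \leq n$ the function $D_s$ is strictly increasing on $[0,1]$, and
has exactly one zero $x_s$ there. Put
$$
h_n = b_s(x_s), \qquad \text{where } s = \lceil n/2 \rceil .
$$
Thus $h_1 = 1$, $h_2 = 1/2$, $h_3 = 0.4438\ldots$, and
$h_n = 2^{-n}\binom n{n/2}$ whenever $n$ is even. Let $\|A\|_1$ be the trace
norm, and let
$$
\Phi(A) = \E\, |\xi^* A \xi| ,
$$
where $\xi$ is a standard complex Gaussian vector, normalized by
$\E\, \xi\xi^* = I$.

\begin{theorem}
\label{thm:main}
For $n \geq 1$ and $c>0$, these four statements are equivalent.

(i) The set $\{ cT : T \in M_n,\ \|T\| \leq 1\}$ has a commuting dilation.

(ii) For every positive pencil $L$ of size $n$, in any number of variables,
$L_c$ is decomposable.

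(iii) $\Phi(A) \geq c \|A\|_1$ for every $A$ in $M_n$.

(iv) $c \leq h_n$.

\noindent
The threshold $h_n$ is unchanged if $T$, the $A_j$ and $A$ are required to be
Hermitian.
\end{theorem}

For odd $n \geq 3$ the last assertion corrects the value stated in \cite{bln},
which is $h_{n-1}$. For instance, $H = \operatorname{diag}(1,1,-2)$ has
$\Phi(H)/\|H\|_1 = 4/9 < 1/2$, as one sees from (\ref{eq:two}) below.

A bound on the rank is a weaker hypothesis than a bound on the size, because a
matrix of rank $r$ may need a space of dimension $2r$ to carry it. When $r$ is
even this extra freedom costs nothing. Let
$$
\tau_r = \frac{2}{\pi} \int_0^{\pi/2} \cos^r \theta \, d\theta .
$$

\begin{theorem}
\label{thm:rank}
Let $L$ be a positive pencil, of any size, in which $A_1,\dots,A_g$ have rank at
most $r$. Then $L_c$ is decomposable for $c = \tau_r$. If $r$ is even, then
$\tau_r = 2^{-r}\binom r{r/2}$, and this constant is best possible. If $r$ is odd,
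the best constant lies between $\tau_r$ and $h_r$, and
$h_r/\tau_r = 1 + O(r^{-2})$.
\end{theorem}

In particular, the best constant in Theorem~\ref{thm:bnr} is asymptotic to
$\sqrt{2/(\pi r)}$. The method also applies when the norm is replaced by the
numerical radius.

\begin{theorem}
\label{thm:num}
Let $\mathcal W$ be the set of matrices in $M_n$ of numerical radius at most $1$.
Then $c\,\mathcal W$ has a commuting dilation for $c = \frac\pi4 h_n$. If $n$ is
even, no larger $c$ has this property.
\end{theorem}

Sections~\ref{sec:dual} and \ref{sec:size} contain the proof of
Theorem~\ref{thm:main}. The other two theorems are proved in
Section~\ref{sec:rank}.

The situation is different if one fixes the number of matrices instead of their
size. The first part of the next theorem is from \cite{pss}, and the second from
\cite{tho}.

\begin{theorem} {\bf [Passer--Shalit--Solel, Thompson]}
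Any $g$ self-adjoint contractions, multiplied by $1/\sqrt g$, have a commuting
dilation, and this factor is optimal. For every $g \geq 2$, the optimal factor for
$g$ arbitrary contractions is strictly smaller.
\end{theorem}

We do not obtain the exact constant for odd ranks $r \geq 3$. For $r=3$,
Theorem~\ref{thm:rank} places it between $0.4244$ and $0.4439$.

\begin{question}
Is $h_r$ the best constant in Theorem~\ref{thm:rank} for every odd $r \geq 3$?
\end{question}

\section{Background on quadratic forms}
\label{sec:back}

Choosing each $z_j$ so as to minimize $x^*L(z)x$, we see that $L$ is positive
exactly when
\begin{equation}
\label{eq:pos}
x^*A_0x \ \geq\ \sum_{j=1}^g |x^*A_jx| \qquad \text{for all } x \in \C^n .
\end{equation}

Let $\nu$ be the rotation invariant probability measure on the unit sphere of
$\C^n$. The length and the direction of $\xi$ are independent, and
$\E\|\xi\|^2 = n$, so
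\begin{equation}
\label{eq:sphere}
\Phi(A) = n \int |v^*Av| \, d\nu(v).
\end{equation}
Hence $\Phi$ is a norm on $M_n$ that is invariant under unitary conjugation.

Let $m$ be normalized arc length on the unit circle $\T$. Every complex number
$w$ satisfies $|w| = \frac\pi2\int_\T |\Re(\bar\zeta w)|\,dm(\zeta)$. Taking
$w = \xi^*A\xi$ gives
\begin{equation}
\label{eq:circle}
\Phi(A) = \frac\pi2 \int_\T \Phi\big(\Re(\bar\zeta A)\big)\, dm(\zeta).
\end{equation}

The trace norm enters through the following standard fact.

\begin{prop}
\label{prop:tr}
For $A$ in $M_n$,
$$
\min \left\{ \tr(P+Q) \ : \
\begin{pmatrix} P & A/2 \\ A^*/2 & Q \end{pmatrix} \geq 0 \right\} = \|A\|_1 .
$$
\end{prop}

\bp
Write $A = \sum a_k u_kv_k^*$, where $a_k \geq 0$ and $\{u_k\}$, $\{v_k\}$ are
orthonormal bases. The matrix
$\frac12\sum a_k (u_k \oplus v_k)(u_k\oplus v_k)^*$ has the required form, and its
trace is $\|A\|_1$. Conversely, testing a positive matrix of this form on
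$u_k \oplus (-v_k)$ gives $u_k^*Pu_k + v_k^*Qv_k \geq a_k$. Now sum over $k$.
\ep

\section{Proofs of $(ii) \Leftrightarrow (iii)$ and $(i) \Leftrightarrow (iii)$}
\label{sec:dual}

The two devices in this section are known from the real case. Testing a pencil on
a Gaussian vector is due to Ben-Tal and Nemirovski \cite{bn}, and the use of Haar
measure to produce extremal pencils is from \cite{hkms}.

\begin{lemma}
\label{lem:haar}
Let $A \in M_n$ and $\varepsilon>0$. There are unitaries $U_1,\dots,U_g$, and
weights $w_j \geq 0$ with sum $1$, such that the pencil with coefficients
$$
A_0 = \frac{\Phi(A)+\varepsilon}{n}\, I, \qquad A_j = w_j\, U_j^*AU_j
$$
is positive.
\end{lemma}

\bp
For each unit vector $v$, the function $U \mapsto |v^*U^*AUv|$ on the unitary
group has Lipschitz constant at most $2\|A\|$. By (\ref{eq:sphere}), its Haar
integral is $\Phi(A)/n$. Partition the group into finitely many nonempty Borel
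sets of diameter at most $\delta$, where $2\delta\|A\| \leq \varepsilon/n$. Let
$w_j$ be their measures, and pick a point $U_j$ in each. Then (\ref{eq:pos}) holds.
\ep

The case $r=n$ of the next proposition is $(ii) \Leftrightarrow (iii)$.

\begin{prop}
\label{prop:cube}
Let $\mathcal A$ be either the set of matrices in $M_n$ of rank at most $r$, or
the set of Hermitian matrices in $M_n$. For $c>0$, the following are equivalent.

(a) If $L$ is positive and $A_1,\dots,A_g \in \mathcal A$, then $L_c$ is
decomposable.

(b) $\Phi(A) \geq c\|A\|_1$ for all $A$ in $\mathcal A$.
\end{prop}

\bp
$(a) \Rightarrow (b)$: Apply (a) to the pencil of Lemma~\ref{lem:haar} and take
traces. Proposition~\ref{prop:tr} gives
$$
\Phi(A) + \varepsilon = \tr A_0 \ \geq\ \sum_j \|cA_j\|_1 = c\|A\|_1 .
$$

$(b) \Rightarrow (a)$: Let $\mathcal C$ be the set of Hermitian matrices $Y$ for
which the pencil $Y + \sum \Re(c z_jA_j)$ is decomposable. This is a nonempty
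convex set of positive semi-definite matrices, and it is stable under adding a
positive semi-definite matrix. It is closed, since the matrices $P_j, Q_j$
belonging to $Y$ lie between $0$ and $Y$.

Suppose $A_0 \notin \mathcal C$. By the Hahn--Banach theorem there is a Hermitian
$W$ with
\begin{equation}
\label{eq:sep}
\tr (WA_0) \ <\ \inf_{Y \in \mathcal C} \tr (WY).
\end{equation}
The infimum is finite, so $W \geq 0$. Adding a small positive multiple of $I$ to
$W$ does not decrease the right-hand side, so we may assume $W$ is invertible. Let
$R = W^{1/2}$. Apply Proposition~\ref{prop:tr} to each $cRA_jR$, and multiply the
minimizing block matrix on both sides by $R^{-1} \oplus R^{-1}$. This produces
$Y$ in $\mathcal C$ with
$$
\tr(WY) = c \sum_j \|RA_jR\|_1 .
$$
On the other hand, put $x = R\xi$ in (\ref{eq:pos}) and take expectations. Each
$RA_jR$ is in $\mathcal A$, so
$$
\tr(WA_0) \ \geq\ \sum_j \Phi(RA_jR) \ \geq\ c \sum_j \|RA_jR\|_1 .
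$$
This contradicts (\ref{eq:sep}).
\ep

The trace norm is dual to the operator norm, so the next proposition contains
$(i) \Leftrightarrow (iii)$.

\begin{prop}
\label{prop:dil}
Let $\mathcal T \subseteq M_n$ be invariant under unitary conjugation, and let
$c>0$. Then $c\,\mathcal T$ has a commuting dilation if and only if
\begin{equation}
\label{eq:dil}
c\, |\tr(TA)| \leq \Phi(A) \qquad \text{for all } T \in \mathcal T,\ A \in M_n .
\end{equation}
\end{prop}

\bp
$(\Leftarrow)$ Define an isometry $V : \C^n \to L^2(\nu)$ by
$(Vx)(v) = \sqrt n\, v^*x$. If $M_f$ is multiplication by $f \in L^\infty(\nu)$,
then
$$
V^*M_fV = n\int f(v)\, vv^* \, d\nu(v).
$$
Fix $T$ in $\mathcal T$. By (\ref{eq:sphere}) and (\ref{eq:dil}), the map sending
the function $v \mapsto n\,v^*Av$ to $c\tr(TA)$ is a linear functional of norm at
most $1$ on a subspace of $L^1(\nu)$. Extend it to $L^1(\nu)$ with the same norm.
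We get a function $f_T$, with $\|f_T\|_\infty \leq 1$, such that
$$
n \int f_T(v)\, v^*Av \, d\nu(v) = c \tr(TA) \qquad \text{for all } A \in M_n .
$$
This says that $V^*M_{f_T}V = cT$, and the $M_{f_T}$ are commuting normal
contractions.

$(\Rightarrow)$ After multiplying $A$ by a unimodular constant, we may assume
$\tr(TA) \geq 0$. Take the pencil $L$ of Lemma~\ref{lem:haar}, and let
$T_j = U_j^*TU_j$. The matrices $cT_j$ are compressions of commuting normal
contractions. Compressing the joint spectral measure of these contractions, we get
a positive $M_n$-valued measure $F$ on the closed polydisk, of total mass $I$, with
$cT_j = \int z_j\, dF(z)$. As $L(-z) \geq 0$ there,
$$
c \tr(TA) = \sum_j c \tr(T_jA_j)
= \int \tr \Big( \sum_j \Re(z_jA_j)\, dF(z) \Big)
\ \leq\ \tr A_0 = \Phi(A) + \varepsilon .
$$
Let $\varepsilon$ tend to $0$.
\ep

\section{Proof that $(iii) \Leftrightarrow (iv)$}
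\label{sec:size}

We begin by reducing to Hermitian matrices. Formula (\ref{eq:circle}) gains a
factor $\pi/2$, and the following lemma loses exactly its reciprocal. The trace
estimate in the lemma is the key to Theorem~\ref{thm:rank}: although $B(\zeta)$
may have rank $2r$, its Hilbert--Schmidt norm $\|B(\zeta)\|_2$ is no larger than
that of a projection of rank $r$.

\begin{lemma}
\label{lem:arctan}
Let $T \in M_n$ be a contraction of rank at most $r$, and let $0<\rho<1$. For
$\zeta$ in $\T$, put
$$
B(\zeta) = \frac4\pi \Re \arctan(\rho\zeta T).
$$
Then $\|B(\zeta)\| \leq 1$ and $\tr B(\zeta)^2 \leq r$. Moreover, for every $A$
in $M_n$,
\begin{equation}
\label{eq:mean}
\int_\T \tr\big( B(\zeta) \Re(\bar\zeta A) \big)\, dm(\zeta)
= \frac{2\rho}{\pi} \Re \tr(TA).
\end{equation}
\end{lemma}

We shall use Sz.-Nagy's theorem \cite{szn}: for every contraction $S$ on a Hilbert
space $\mathcal R$ there is a unitary $U$ on a larger space such that $f(S)$ is the
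compression of $f(U)$ to $\mathcal R$, whenever $f$ is holomorphic near the closed
disk.

\medskip
\noindent{\sc Proof of Lemma~\ref{lem:arctan}:}
Expand the arctangent in its power series. Only the linear term contributes to the
integral, and this gives (\ref{eq:mean}).

Fix $\zeta$, and let $f(w) = \frac4\pi\arctan(\rho\zeta w)$. This function is
holomorphic near the closed disk, it vanishes at $0$, and $|\Re f| \leq 1$ on the
closed disk. Put $F = f(T)$, so that $B(\zeta) = \Re F$. Sz.-Nagy's theorem applied
to $T$ shows that $\|B(\zeta)\| \leq 1$.

For the trace estimate we dilate a smaller operator. Let $\mathcal R$ be the range
of $T$, with orthonormal basis $e_1,\dots,e_d$, where $d \leq r$. Let $S$ be the
restriction of $T$ to the invariant subspace $\mathcal R$, and let $U$ be a unitary
dilation of $S$. Write $f(w) = w\,\psi(w)$. Regarding $T$ as a contraction from
$\C^n$ to $\mathcal R$, we have $F = \psi(S)T$. Therefore
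$$
\|F\|_2^2 \ \leq\ \|\psi(S)\|_2^2 \ \leq\ \sum_{k=1}^d \|\psi(U)e_k\|^2
= \sum_{k=1}^d \|f(U)e_k\|^2 .
$$
The range of $F^2$ lies in $\mathcal R$, and $F^2$ restricts to $f^2(S)$ there, so
$$
\tr F^2 = \tr f^2(S) = \sum_{k=1}^d \langle f(U)^2 e_k, e_k \rangle .
$$
Since $f(U)$ is normal, these two relations give
\begin{align*}
\tr B(\zeta)^2 &= \tfrac12 \big( \|F\|_2^2 + \Re \tr F^2 \big) \\
&\leq \sum_{k=1}^d \tfrac12 \big( \|f(U)e_k\|^2
+ \Re \langle f(U)^2e_k,e_k\rangle \big)
= \sum_{k=1}^d \big\| (\Re f(U))\, e_k \big\|^2 \ \leq\ r .
\end{align*}
\ep

\begin{lemma}
\label{lem:transfer}
Let $c>0$. Suppose that $\Phi(H) \geq c \tr(BH)$ whenever $H$ and $B$ are
Hermitian matrices in $M_n$ with $\|B\| \leq 1$ and $\tr B^2 \leq r$. Then
$\Phi(A) \geq c\|A\|_1$ for every $A$ in $M_n$ of rank at most $r$.
\end{lemma}

\bp
The polar decomposition of $A$ provides a partial isometry $T$, of rank at most
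$r$, with $\tr(TA) = \|A\|_1$. By (\ref{eq:circle}) and Lemma~\ref{lem:arctan},
$$
\Phi(A) \ \geq\ \frac{\pi c}{2} \int_\T
\tr\big( B(\zeta)\Re(\bar\zeta A)\big)\, dm(\zeta) = c\rho\, \|A\|_1 .
$$
Let $\rho$ increase to $1$.
\ep

Taking $r=n$, we see that $(iii)$ holds for all matrices as soon as it holds for
Hermitian ones. To compute the Hermitian constant we follow the route taken for
real matrices in \cite{hkms}, where the points $x_s$ are called equipoints. The
upper bound in the next lemma is a classical theorem of Simmons, and both bounds
are in \cite{hkms}. We include a short proof.

\begin{lemma}
\label{lem:equi}
If $n/2 \leq s \leq n-1$, then
$\displaystyle \frac{s+1}{n+2} \leq x_s \leq \frac sn$.
\end{lemma}

\bp
Let $t = n-s$, $\kappa = \log(s/t) \geq 0$, and $\sigma(u) = 1/(1+e^{-u})$. Change
variables by
$$
x = \sigma(y+\kappa) = \frac{se^y}{t+se^y},
$$
so that $y=0$ corresponds to $x = s/n$. Put $p(y) = b_s(x)$ and
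$G(y) = dD_s/dy$. From $D_s'(x) = b_s(x)\big(\frac sx + \frac t{1-x}\big)$ and
$dx/dy = x(1-x)$ we get
$$
G(y) = p(y)\, \frac{st(1+e^y)}{t+se^y}, \qquad
p'(y) = p(y)\, \frac{st(1-e^y)}{t+se^y}.
$$
In particular $G(y) = |p'(y)| \coth(|y|/2)$ for $y \neq 0$. As $D_s$ runs from $-1$
to $1$, the point $x_s$ corresponds to the median of the probability density $G/2$.

For $y>0$, the values of $|p'/p|$ at $y$ and at $-y$ are respectively
$$
\frac{st(e^y-1)}{t+se^y} \qquad \text{and} \qquad \frac{st(e^y-1)}{te^y+s} .
$$
The second is at least as large as the first, so $p(-y) \leq p(y)$. For $0<u<p(0)$,
let $-y_-(u) < 0 < y_+(u)$ be the two solutions of $p(y)=u$. Then $y_- \leq y_+$,
and so
$$
\int_{-\infty}^0 G = \int_0^{p(0)} \coth\frac{y_-(u)}2\, du
\ \geq\ \int_0^{p(0)} \coth\frac{y_+(u)}2\, du = \int_0^\infty G .
$$
The median is therefore at most $0$, which is the upper bound.

Now let $y_0$ correspond to $x = (s+1)/(n+2)$. Then $-\kappa \leq y_0 \leq 0$. Also
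$2y_0+\kappa \geq 0$, because $(s+1)^2/s \geq (t+1)^2/t$. The function $G$ is a
constant multiple of $e^{sy}(1+e^y)(t+se^y)^{-n-1}$, so
$$
(\log G)'(y) = s + \sigma(y) - (n+1)\sigma(y+\kappa).
$$
At $y_0$ this equals
$$
\sigma(y_0) - \frac{t+1}{n+2} = \sigma(y_0) - \sigma(-y_0-\kappa) \ \geq\ 0 .
$$
The quantity
$$
\sigma(u+v) + \sigma(u-v) = 1 + \frac{\sinh u}{\cosh u + \cosh v}
$$
is at least $2\sigma(u)$ when $u \leq 0$, and at most $2\sigma(u)$ when $u \geq 0$.
Using this with $u = y_0$ and with $u = y_0+\kappa$, we find
$$
(\log G)'(y_0+v) + (\log G)'(y_0-v) \ \geq\ 2(\log G)'(y_0) \ \geq\ 0 .
$$
Integration gives $G(y_0+v) \geq G(y_0-v)$ for all $v \geq 0$. So the median is at
least $y_0$.
\ep

\begin{lemma}
\label{lem:herm}
The minimum of $\Phi(H)/\|H\|_1$ over nonzero Hermitian $H$ in $M_n$ is $h_n$.
\end{lemma}

\bp
We may take $H$ diagonal, with its first $s$ entries non-negative and its last
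$t = n-s$ entries non-positive. Replacing $H$ by $-H$ and reordering if necessary,
we may also assume $s \geq t$. Averaging over the permutations of each group of
entries preserves $\|H\|_1$ and does not increase $\Phi(H)$. So it is enough to
consider
$$
H = \alpha I_s \oplus (-\beta I_t), \qquad \alpha,\beta \geq 0 .
$$
If $t=0$ the ratio is $1 = b_n(x_n)$. Suppose $t \geq 1$. By (\ref{eq:sphere}),
$\Phi(H) = n\,\E|\alpha X - \beta(1-X)|$, where $X = |v_1|^2+\dots+|v_s|^2$ has the
beta distribution with parameters $s,t$. The usual relation between beta and
binomial distributions gives
$$
n\,\E\big[X\, 1_{\{X \leq x\}}\big] = s\sum_{k>s} b_k(x), \qquad
n\,\E\big[(1-X)\, 1_{\{X > x\}}\big] = t\sum_{k<s} b_k(x).
$$
Integrating $\alpha X - \beta(1-X)$ against the sign of $X-x$, we obtain
\begin{equation}
\label{eq:two}
\Phi(H) \ \geq\ s\alpha\Big(1 - 2\sum_{k>s} b_k(x)\Big)
+ t\beta\Big(1 - 2\sum_{k<s} b_k(x)\Big)
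\end{equation}
for every $x$ in $[0,1]$, with equality when $x = \beta/(\alpha+\beta)$. At
$x = x_s$ both expressions in parentheses equal $b_s(x_s)$. Thus
$\Phi(H) \geq b_s(x_s)\|H\|_1$, and equality holds for $\alpha = 1-x_s$,
$\beta = x_s$.

It remains to show that $b_s(x_s)$ increases with $s$ for $s \geq n/2$. The step
from $n-1$ to $n$ is trivial, so let $n/2 \leq s \leq n-2$. Each $b_k$ increases on
$[0,k/n]$ and is largest at $k/n$. Hence, by Lemma~\ref{lem:equi},
$$
\frac{b_{s+1}(x_{s+1})}{b_s(x_s)} \ \geq\
\frac{b_{s+1}\big(\frac{s+2}{n+2}\big)}{b_s\big(\frac sn\big)}
= \frac{(s+2)^{s+1}}{(s+1)\, s^s} \Big(\frac n{n+2}\Big)^n
= \frac{\eta(s+1)\,\eta(s)}{\eta(n/2)^2},
$$
where $\eta(u) = (1+1/u)^u$. As $\eta$ is increasing, the last quotient exceeds $1$.
\ep

Lemma~\ref{lem:herm} gives $(iii) \Rightarrow (iv)$. Together with
Lemma~\ref{lem:transfer} for $r=n$, it gives $(iv) \Rightarrow (iii)$.

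Finally, suppose that one of $(i)$--$(iii)$ holds for Hermitian matrices only. By
Propositions~\ref{prop:cube} and \ref{prop:dil}, we then have
$\Phi(H) \geq c\|H\|_1$ for all Hermitian $H$, and so $c \leq h_n$. This completes
the proof of Theorem~\ref{thm:main}.

\section{Proofs of Theorems \ref{thm:rank} and \ref{thm:num}}
\label{sec:rank}

We now verify the hypothesis of Lemma~\ref{lem:transfer} with a constant that does
not depend on $n$. The Fourier formula below is also used in \cite{bln}. Combining
it with the inequality of the means is the method of Haagerup \cite{haa} for the
Khintchine inequality.

\begin{lemma}
\label{lem:fourier}
If $H$ and $B$ are Hermitian, $\|B\| \leq 1$ and $\tr B^2 \leq r$, then
$\Phi(H) \geq \tau_r \tr(BH)$.
\end{lemma}

\bp
We may assume $H$ is diagonal, with entries $\lambda_k$. The numbers
$p_k = B_{kk}^2$ lie in $[0,1]$, and $\sum p_k \leq r$. The variables $|\xi_k|^2$
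are independent and exponentially distributed, so $\xi^*H\xi$ has characteristic
function $\varphi(u) = \prod (1-iu\lambda_k)^{-1}$. From
$|y| = \frac2\pi\int_0^\infty (1-\cos uy)\,u^{-2}du$ we get
\begin{equation}
\label{eq:four}
\Phi(H) = \frac2\pi \int_0^\infty \frac{1-\Re\varphi(u)}{u^2}\,du
\ \geq\ \frac2\pi \int_0^\infty \frac{1-|\varphi(u)|}{u^2}\,du .
\end{equation}
For $p_k>0$, put $q_k(u) = (1+u^2\lambda_k^2/p_k)^{-r/2}$. Since
$(1+y/p)^p \leq 1+y$ for $y \geq 0$ and $0<p\leq1$,
$$
|\varphi(u)| = \prod_k (1+u^2\lambda_k^2)^{-1/2}
\ \leq\ \prod_{p_k>0} q_k(u)^{p_k/r}
\ \leq\ 1 - \sum_{p_k>0} \frac{p_k}{r}\big(1-q_k(u)\big).
$$
The last step is the inequality of the arithmetic and geometric means, with the
remaining weight $1 - \sum p_k/r$ placed on the number $1$.

For real $a$, integration by parts and the substitution $u = \tan\theta$ give
$$
\frac2\pi\int_0^\infty \frac{1-(1+a^2u^2)^{-r/2}}{u^2}\,du
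= \frac{2r|a|}{\pi}\int_0^\infty \frac{du}{(1+u^2)^{1+r/2}} = r\,\tau_r\,|a| .
$$
Use this in (\ref{eq:four}) with $a = \lambda_k/\sqrt{p_k}$. The result is
$$
\Phi(H) \ \geq\ \tau_r \sum_k \sqrt{p_k}\,|\lambda_k| \ \geq\ \tau_r \tr(BH).
$$
\ep

\noindent{\sc Proof of Theorem~\ref{thm:rank}:}
By Lemmas~\ref{lem:transfer} and \ref{lem:fourier},
$$
\E\,|\xi^*A\xi| \ \geq\ \tau_r\, \|A\|_1
$$
for every square matrix $A$ of rank at most $r$. Proposition~\ref{prop:cube} now
shows that $L_{\tau_r}$ is decomposable.

Matrices of size $r$ have rank at most $r$, so by Theorem~\ref{thm:main} no constant
larger than $h_r$ is possible. For even $r$, Wallis's integral gives
$\tau_r = 2^{-r}\binom r{r/2} = h_r$. For odd $r$, with $s = (r+1)/2$, we have
$$
\frac{\Gamma\big(\frac{r+1}2\big)}{\sqrt\pi\,\Gamma\big(\frac r2+1\big)}
= \tau_r \ \leq\ h_r \ \leq\ \binom rs \frac{s^s(r-s)^{r-s}}{r^r}.
$$
By Stirling's formula, both outer terms are
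$\sqrt{2/(\pi r)}\,\big(1 - \frac1{4r} + O(r^{-2})\big)$.
\ep

\noindent{\sc Proof of Theorem~\ref{thm:num}:}
If $T \in \mathcal W$, then $\Re(\zeta T)$ is a Hermitian contraction for every
$\zeta$ in $\T$. By (\ref{eq:circle}) and Lemma~\ref{lem:herm},
$$
\Phi(A) \ \geq\ \frac{\pi h_n}{2}\int_\T
\tr\big(\Re(\zeta T)\Re(\bar\zeta A)\big)\,dm(\zeta)
= \frac{\pi h_n}{4}\Re\tr(TA).
$$
Multiplying $A$ by a unimodular constant, we get (\ref{eq:dil}) with
$c = \frac\pi4h_n$, and Proposition~\ref{prop:dil} supplies the dilation.

Now let $n = 2k$, and take
$$
A = \begin{pmatrix} 0 & I_k \\ 0 & 0\end{pmatrix}, \qquad T = 2A^* .
$$
Then $T \in \mathcal W$ and $\tr(TA) = n$. Each $\Re(\bar\zeta A)$ is unitarily
equivalent to $\frac12 I_k \oplus (-\frac12 I_k)$, so the case of equality in
(\ref{eq:two}) gives $\Phi(\Re(\bar\zeta A)) = kh_n$. By (\ref{eq:circle}),
$\Phi(A) = \frac\pi4 h_n\, n$. Thus (\ref{eq:dil}) fails for every
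$c > \frac\pi4h_n$.
\ep

Remark: For $A = e_1e_2^*$, with $e_1,e_2$ orthonormal, we have
$\Phi(A) = (\E|\xi_1|)^2 = \pi/4$. So Proposition~\ref{prop:cube} shows that the
constant $\pi/4$ of Ben-Tal, Nemirovski and Roos is optimal for rank one. It is
smaller than $h_1 = 1$. In rank one, therefore, the extremal coefficients cannot be
taken Hermitian, whereas in every even rank they can.

\end{document}
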